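\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{q}[thm]{Question}
\newtheorem{C}[thm]{Construction}
\setlist[enumerate]{label=(\arabic*)}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ACA}{\mathbf{ACA}_0}
\newcommand{\ATR}{\mathbf{ATR}_0}
\newcommand{\PCA}{\Pi^1_1\textbf{-CA}_0}
\newcommand{\PTR}{\Pi^1_1\textbf{-TR}_0}
\newcommand{\ID}{[\Pi^0_1,\Pi^0_1]\textbf{-ID}_0}
\newcommand{\MF}{\operatorname{MF}}
\newcommand{\bit}{\operatorname{bit}}
\newcommand{\node}{\operatorname{node}}
\newcommand{\dom}{\operatorname{dom}}
\title{Reverse mathematics of the perfect set theorem\\ for spaces of maximal filters}
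\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the strength of the statement that the maximal filters on a countable poset are either countably many or include a perfect set. For Hausdorff spaces of maximal filters, Mummert placed this dichotomy between $\ATR$ and $\Pi^1_2$ comprehension. We show that it is equivalent over $\ACA$ to $\Pi^1_1$ transfinite recursion. We then prove the dichotomy with no separation hypothesis and show that it becomes equivalent to the existence of Richter's $[\Pi^0_1,\Pi^0_1]$ inductive definitions, whose closure ordinal is the first recursively Mahlo ordinal. In particular, the general theorem is not provable from $\Delta^1_2$ comprehension and bar induction.
\end{abstract}

\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

Mummert and Simpson \cite{MumSim} brought general topology into second order arithmetic by means of MF spaces. The points of such a space are the maximal filters on a poset. Countable posets already give every Polish space, and they also give spaces which are not metrizable, such as the Gandy--Harrington space. Mummert and Stephan \cite{MumSte} showed that they give exactly the second countable $T_1$ strong Choquet spaces.

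For closed subsets of Polish spaces, the perfect set theorem is equivalent to $\ATR$ \cite[Chapter V]{Simp}. Mummert \cite{thesis,Mum} studied what happens for countably based spaces of filters. For Hausdorff spaces of unbounded filters he again obtained $\ATR$. For closed subsets of Hausdorff MF spaces he obtained, over $\PCA$, the statement that $\aleph_1^{L(A)}$ is countable for every $A\subseteq\N$. For the Hausdorff MF spaces themselves a gap remained. He proved in $\Pi^1_2\textbf{-CA}_0$ that they have countably many or continuum many points, and he showed that this implies $\ATR$ over $\ACA$ \cite{thesis}; see also \cite{MumSte} for the classical theorem. Spaces of filters have since been studied by Gonzalez \cite{Gon}, who considered metrization, and by Kaneko and Yokoyama \cite{KY}, who compared representations of quasi-Polish spaces. To our knowledge the gap has not been narrowed.

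In the first part we close it: the dichotomy for Hausdorff MF spaces is equivalent to $\PTR$ over $\ACA$. Our upper bound uses a device from Genovesi's work on countable second countable spaces \cite{Gen}. He assigns to each point an \emph{address} in a well-founded tree, and lets the Kleene--Brouwer order on addresses do the work of a Cantor--Bendixson analysis. For MF spaces the points are not given in advance. We obtain the tree from a game, as in the classical proof, and recover the points by a recursion along its Kleene--Brouwer order, at the cost of one hyperjump for each address. For the reversal we build addresses into a poset, so that its points carry out a given $\Pi^1_1$ recursion.

In the second part we drop the Hausdorff hypothesis. We know of no earlier proof of the dichotomy in this generality. Ours uses a derivative in the spirit of Solecki's covering theorem \cite{Sol}. In the reversal, addresses are allowed to be shortened as well as lengthened, under a priority rule. The dichotomy turns out to be equivalent to the scheme $\ID$ of nonmonotone inductive definitions, which by a theorem of Richter \cite{Rich} reaches the first recursively Mahlo ordinal.

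\part{Hausdorff MF spaces}

\section{Notation}

For sequences, $\sigma\sqsubseteq\tau$ means that $\sigma$ is an initial segment of $\tau$. We write $<_{\mathrm{KB}}$ for the Kleene--Brouwer order; the proper extensions of a node precede it in this order. Posets are nonempty and have field contained in $\N$. Their elements are called conditions. We write ${\downarrow}p=\{q:q\preceq p\}$, and ${\uparrow}S$ for the upward closure of $S$. Two conditions are \emph{incompatible} if no condition lies below both. A set is \emph{directed} if any two of its elements have a common lower bound in the set.

\section{Reverse mathematics}

We follow \cite{Simp}, from which we use these facts.

\begin{thm}\label{facts}
\begin{enumerate}
\item $\ACA$ proves the Kleene normal form theorem for $\Sigma^1_1$ formulas, and that $<_{\mathrm{KB}}$ well orders every well-founded tree \cite[Section V.1]{Simp}.
\item $\ATR$ proves open determinacy and $\Sigma^1_1$ choice \cite[Section V.8]{Simp}.
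\item $\PCA$ is equivalent to the existence of $\{i:S_i\text{ is well-founded}\}$ for every sequence of trees $(S_i)_{i\in\N}$ \cite[Lemma VI.1.1]{Simp}.
\end{enumerate}
\end{thm}

$\PTR$ is $\ACA$ together with recursion along every well order for $\Pi^1_1$ formulas, or equivalently for $\Sigma^1_1$ formulas. It includes $\PCA$.

\begin{defin}\label{rec}
A \emph{recursion} $(W,T)$ consists of a well order $W$ and, for each $k\in W$, a nonempty tree $T_k$ of pairs $(\sigma,\tau)\in2^{<\N}\times\N^{<\N}$ with $|\sigma|=|\tau|$, in which $\sigma(j)=0$ unless $j<_Wk$. A \emph{witness} for $k$ over $Y$ is a branch $(\chi,f)$ of $T_k$ such that $\chi$ is the characteristic function of $\{j\in Y:j<_Wk\}$. The set $Y$ \emph{solves} the recursion at $k$ if
\[ k\in Y\iff k\text{ has a witness over }Y. \]
\end{defin}

\begin{obs}\label{recobs}
In $\ACA$, two sets which solve the recursion at all $k<_Wn$ agree below $n$, since they have no least point of difference. If every recursion has a solution at all points, then $\PTR$ holds. Indeed, to iterate a $\Sigma^1_1$ formula along $W_0$, order $W=W_0\times\N$ lexicographically and obtain the trees from the Kleene normal form.
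\end{obs}

\section{MF spaces}

\begin{defin}
A \emph{filter} on a poset $P$ is a nonempty, upward closed, directed subset of $P$. It is \emph{principal} if it has a least element. The \emph{points} of $\MF(P)$ are the maximal filters, and the basic open sets are $N_p=\{x:p\in x\}$. Spaces of this form are the \emph{countably based MF spaces}. The space is \emph{Hausdorff} if any two distinct points contain incompatible conditions. This is the usual notion, because $\ACA$ proves that every $N_p$ is nonempty \cite{LM}.
\end{defin}

\begin{defin}
$\MF(P)$ is \emph{countable} if there is a sequence of points in which every point occurs. A \emph{perfect subset} is a continuous injection of $2^\N$ into $\MF(P)$. It is coded by a set $\Phi\subseteq2^{<\N}\times P$ such that the sets
\[ x_z=\{p:\exists\sigma\sqsubseteq z\ (\sigma,p)\in\Phi\}\qquad(z\in2^\N) \]
are pairwise distinct points. A \emph{Cantor scheme} is a family $(p_\sigma)_{\sigma\in2^{<\N}}$ in which $p_{\sigma0}$ and $p_{\sigma1}$ are incompatible and lie below $p_\sigma$.
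\end{defin}

Classically, a Cantor scheme gives continuum many points. A weaker reading of countability is discussed in Observation \ref{weak}.

\begin{lemma}[Mummert \cite{thesis}]\label{extend}
$\PCA$ proves that every filter is contained in a point.
\end{lemma}
\begin{proof}
Let $G$ be a filter and let $(q_i)$ enumerate $P$. The set of finite $e$ such that $G\cup e$ is contained in a filter exists by $\Sigma^1_1$ comprehension. Start with $r_0\in G$. If $G\cup\{r_i,q_i\}$ is contained in a filter, choose $r_{i+1}\preceq r_i,q_i$ such that $G\cup\{r_{i+1}\}$ is contained in a filter. Otherwise let $r_{i+1}=r_i$. Then ${\uparrow}\{r_i:i\in\N\}$ contains $G$ and is maximal.
\end{proof}

\begin{lemma}\label{scheme}
$\ACA$ proves that if $\MF(P)$ is Hausdorff and has a perfect subset, then $P$ has a Cantor scheme.
\end{lemma}
\begin{proof}
Let $S=\{p:\exists\sigma\,(\sigma,p)\in\Phi\}$. Each $p\in S$ belongs to two distinct points $x_z,x_{z'}$. These contain incompatible conditions, which may be taken below $p$ and which lie in $S$. Iterating gives a scheme.
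\end{proof}

Both of our upper bounds find their perfect sets through the next lemma.

\begin{lemma}\label{kernel}
The following is provable in $\ACA$. Let $K\subseteq P$ be nonempty and let each $F_n$, $n\in\N$, be a filter or empty. Suppose that
\begin{enumerate}
\item every filter which is not contained in $K$ is contained in some $F_n$;
\item for $p\in K$, the set $K\cap{\downarrow}p$ is not directed and is not contained in any $F_n$.
\end{enumerate}
Then $\MF(P)$ has a perfect subset, and the injection can be taken to be a topological embedding.
\end{lemma}
\begin{proof}
Let $(q_n)$ enumerate $P$ and choose $p_\emptyset\in K$. Given $p_\sigma\in K$ with $|\sigma|=n$, use (2) to find two conditions in $K\cap{\downarrow}p_\sigma$ with no common lower bound in $K$. By (2) again, extend each within $K$ to a condition outside $F_n$. Extend each once more within $K$, so that it is below $q_n$ or has no common lower bound with $q_n$ in $K$. Call the results $p_{\sigma0},p_{\sigma1}$. They are still outside $F_n$, since $F_n$ is upward closed.

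Let $x_z={\uparrow}\{p_\sigma:\sigma\sqsubseteq z\}$, and let $F\supseteq x_z$ be a filter. No $F_n$ contains $F$, so $F\subseteq K$ by (1). If $q_n\in F$, then $q_n$ and $p_{z|(n+1)}$ have a common lower bound in $K$, and so $q_n\in x_z$. Thus $x_z$ is a point contained in $K$. It follows that $p_\sigma\in x_z$ if and only if $\sigma\sqsubseteq z$, so $z\mapsto x_z$ is an embedding.
\end{proof}

\section{Recovering points from addresses}

\begin{thm}\label{Hupper}
$\PTR$ proves that every countably based Hausdorff MF space is countable or has a perfect subset.
\end{thm}
\begin{proof}
Let $K$ be the set of conditions which have a Cantor scheme below them. It exists by $\Sigma^1_1$ comprehension. Consider the following form of the perfect set game. Player I first names a condition outside $K$, which becomes the current condition. In each later round I plays two incompatible conditions below the current one, and II chooses which of them becomes current. The first player to break a rule loses, and I wins every infinite legal play.

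A winning strategy for I would give a Cantor scheme below a condition outside $K$. By open determinacy II has a winning strategy. Let $\mathcal A$ be the tree of finite sequences of legal moves of I against this strategy. It is well-founded. We call its nonempty nodes \emph{addresses}, and write $p_\sigma$ for the current condition at the address $\sigma$.

Say that a point \emph{rests} at $\sigma$ if it contains $p_\sigma$ but contains $p_\tau$ for no immediate successor $\tau$ of $\sigma$. At most one point rests at $\sigma$. For two such points would contain incompatible conditions $q,q'\preceq p_\sigma$, and the move $(q,q')$ leads to a successor $\tau$ with $p_\tau\in\{q,q'\}$.

By $\Sigma^1_1$ recursion along $<_{\mathrm{KB}}$ define
\[ X_\sigma=\bigcup\{G: G\text{ is a filter},\ p_\sigma\in G,\ \text{and }G\not\subseteq X_\tau\text{ for all addresses }\tau\sqsupset\sigma\}. \]
Directly from the definition we have:
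\begin{equation}\label{cover}
\text{every filter containing }p_\sigma\text{ is contained in }X_\tau\text{ for some }\tau\sqsupseteq\sigma.
\end{equation}

We claim that each $X_\sigma$ is empty or is a point. The set of addresses where this fails exists by $\Pi^1_1$ comprehension. Suppose it is nonempty and let $\sigma$ belong to it. Then $X_\sigma\neq\emptyset$. Let $G$ be any filter in the union defining $X_\sigma$, and extend it to a point $y$ by Lemma \ref{extend}. If $y$ contained $p_\tau$ for an immediate successor $\tau$ of $\sigma$, then \eqref{cover} would give $G\subseteq y\subseteq X_{\tau'}$ for some $\tau'\sqsupset\sigma$, contrary to the choice of $G$. So $y$ is the unique point resting at $\sigma$. In particular $y$ does not depend on $G$, and $X_\sigma\subseteq y$. Since $y\supseteq G$, the filter $y$ itself occurs in the union. Hence $X_\sigma=y$, a contradiction.

By \eqref{cover}, every filter which is not contained in $K$ is contained in some $X_\sigma$. If $K=\emptyset$, the nonempty $X_\sigma$ therefore list all the points. Otherwise every $p\in K$ has two incompatible conditions of $K$ below it. Then $K\cap{\downarrow}p$ is neither directed nor contained in a filter, and Lemma \ref{kernel} applies.
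\end{proof}

\section{Coding transfinite recursion}

We now build a space whose nonprincipal points are partial solutions of a recursion. A filter guesses a solution and supplies witnesses for its positive guesses. If a negative guess is wrong, the filter can be enlarged by lengthening its address. Maximality therefore makes the guesses correct. We work in $\ACA$ unless we say otherwise.

\begin{C}
Let $(W,T)$ be a recursion. The \emph{tokens} are the symbols $\bit(k,0)$, $\bit(k,1)$ and $\node(k,\nu)$, for $k\in W$ and $\nu\in T_k$. An \emph{address} is a nonempty finite $<_W$-descending sequence. Let $u$ be an address with last entry $n$. A set $E$ of tokens is \emph{coherent for} $u$ if:
\begin{enumerate}[label=(C\arabic*)]
\item $\bit(k,0)\in E$ and $\bit(k,1)\notin E$ for each entry $k$ of $u$;
\item for no $k<_Wn$ are both $\bit(k,0)$ and $\bit(k,1)$ in $E$;
\item $\node(n,\emptyset)\in E$, and $\node(k,\emptyset)\in E$ whenever $k<_Wn$ and $\bit(k,1)\in E$;
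\item if $\node(k,(\sigma,\tau))\in E$, $j<|\sigma|$ and $j<_Wk$, then $\bit(j,\sigma(j))\in E$.
\end{enumerate}
We say that $E$ \emph{decides} $k$ if it contains $\bit(k,0)$ or $\bit(k,1)$. A token $\node(k,\nu)$ is \emph{active at} $u$ if $k\le_Wn$. It is \emph{continued in} $E$ if $\node(k,\nu')\in E$ for some proper extension $\nu'$ of $\nu$.

The poset $P(W,T)$ has two kinds of conditions. An \emph{ordinary} condition is a triple $(u,e,t)$ where $t\in\N$ and $e$ is finite, is coherent for $u$, and decides every number $k<t$ with $k<_Wn$. We put $(v,e',t')\prec(u,e,t)$ if $u\sqsubseteq v$, $e\subseteq e'$, $t<t'$, and each token of $e$ which is active at $v$ is continued in $e'$.

A \emph{leaf} is a triple $(v,e',t')^*$ where $v$ is an address, $t'\in\N$, and $e'$ is any finite set of tokens containing $\bit(k,1)$ for no entry $k$ of $v$. Leaves are minimal. We put $(v,e',t')^*\prec(u,e,t)$ if $u\sqsubseteq v$, $e\subseteq e'$ and $t\le t'$. The relation $\prec$ is transitive. We call $t$ the \emph{counter} of a condition.
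\end{C}

\begin{obs}\label{compat}
Two ordinary conditions with the same address have a leaf below both. Conditions with $\sqsubseteq$-incomparable addresses are incompatible. A condition whose address has $k$ as an entry is incompatible with every condition containing $\bit(k,1)$. Counters are bounded on a principal filter.
\end{obs}

\begin{defin}
A pair $(u,E)$, where $u$ ends in $n$, is \emph{complete} if $E$ is coherent for $u$, decides every $k<_Wn$, and continues each of its tokens which is active at $u$. For a complete pair, let $F(u,E)$ be the set of ordinary conditions $(v,e,t)$ with $v\sqsubseteq u$ and $e\subseteq E$.
\end{defin}

\begin{lemma}\label{shape}
Each $F(u,E)$ is a filter with unbounded counters, and $F(u,E)\subseteq F(v,E')$ if and only if $u\sqsubseteq v$ and $E\subseteq E'$. Every nonprincipal filter is contained in some $F(u,E)$. The principal points are the filters generated by leaves.
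\end{lemma}
\begin{proof}
Take finitely many conditions in $F(u,E)$, finitely many tokens of $E$, and a large $t$. Collect all their tokens. Add from $E$ a continuation of each active one, the bits required by (C1), and a bit for each $k<t$ with $k<_Wn$. Then add the finitely many tokens of $E$ required by (C4) and (C3). This gives a condition $(u,e,t)\in F(u,E)$ below the given ones which contains the given tokens. The first sentence follows.

A nonprincipal filter $F$ contains no leaf, and each of its elements has a strictly smaller one in $F$. Its addresses form a chain, which has a longest member $u$ because $W$ is a well order. So the conditions with address $u$ are coinitial in $F$ and have unbounded counters. If $E$ is the set of tokens occurring in $F$, then $(u,E)$ is complete and $F\subseteq F(u,E)$. The last sentence holds because every ordinary condition is above a leaf.
\end{proof}

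\begin{lemma}\label{correct}
Suppose that $F(u,E)$ is a point and $u$ ends in $n$. Then $Y=\{k<_Wn:\bit(k,1)\in E\}$ solves the recursion at all $k<_Wn$, and $n$ has a witness over $Y$.
\end{lemma}
\begin{proof}
If $k=n$ or $k\in Y$, then $\node(k,\emptyset)\in E$. Continuing this token repeatedly gives a branch of $T_k$, which is a witness over $Y$ by (C2) and (C4).

Suppose that some $k<_Wn$ outside $Y$ has a witness over $Y$. Let $E'$ be $E$ together with $\node(k,\nu)$ for all initial segments $\nu$ of the witness. Since $\bit(k,0)\in E$ and $\bit(k,1)\notin E$, the pair $(u^\frown k,E')$ is complete. Then $F(u^\frown k,E')$ properly contains $F(u,E)$, which is impossible.
\end{proof}

\begin{prop}\label{thin}
$\MF(P(W,T))$ is Hausdorff, and $P(W,T)$ has no Cantor scheme.
\end{prop}
\begin{proof}
Distinct leaves are incompatible, and a leaf is incompatible with every ordinary condition with a larger counter. So it remains to separate distinct points $x=F(u,E)$ and $x'=F(v,E')$. Let $n,n'$ be the last entries of $u,v$, and let $Y,Y'$ be the sets from Lemma \ref{correct}. If $u$ and $v$ are incomparable, we are done.

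If $u\sqsubset v$, then $n'<_Wn$, and $Y$ and $Y'$ agree below $n'$. So $n'$ has a witness over $Y$, and $\bit(n',1)\in E$. A condition of $x$ containing this token is incompatible with a condition of $x'$ with address $v$. The case $v\sqsubset u$ is symmetric. If $u=v$, then $Y=Y'$, so $(u,E\cup E')$ is complete. Maximality gives $x=x'$, so this case does not occur.

All conditions in a Cantor scheme would be ordinary. By Observation \ref{compat}, one of $p_{\sigma0},p_{\sigma1}$ would have a longer address than $p_\sigma$. Following such conditions gives an infinite descending sequence in $W$.
\end{proof}

\begin{thm}\label{Hmain}
Over $\ACA$ the following are equivalent:
\begin{enumerate}
\item $\Pi^1_1$ transfinite recursion.
\item Every countably based Hausdorff MF space is countable or has a perfect subset.
\item If $\MF(P)$ is Hausdorff, then it is countable or $P$ has a Cantor scheme.
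\end{enumerate}
\end{thm}
\begin{proof}
$(1\to2)$ is Theorem \ref{Hupper}, and $(2\to3)$ is Lemma \ref{scheme}. Assume (3).

We first derive $\PCA$. Given a nonempty tree $S$, let $W$ have two elements $m<_Wn$, and put
\[ T_m=\{(0^{|\tau|},\tau):\tau\in S\},\qquad T_n=\{(0^i,0^i):i\in\N\}. \]
We claim that $P(W,T)$ has a point of the form $F((n),E)$ if and only if $S$ is well-founded. If there is such a point, then $n$ has a witness over the set $Y$ of Lemma \ref{correct}. So $m\notin Y$, and $S$ has no branch.

Conversely, let $S$ be well-founded, and let $E$ consist of $\bit(m,0)$, $\bit(n,0)$ and all tokens $\node(n,\nu)$. Then $((n),E)$ is complete. Any filter containing $F((n),E)$ is nonprincipal, and so lies in some $F(v,E')$. There is no token $\node(m,\nu)$ in $E'$, since continuing it would give a branch of $S$. Hence $v=(n)$ by (C3), and $E'=E$ by (C1) and (C2). This proves the claim.

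Given a sequence of trees $(S_i)$, take the disjoint union of these posets, with no relations between summands. Its space is Hausdorff, and it has no Cantor scheme. By (3) we have a list of its points. By the claim, $\{i:S_i\text{ is well-founded}\}$ is arithmetical in the list. So $\PCA$ holds.

Now let $(W,T)$ be any recursion with $W\neq\emptyset$. By (3) and Proposition \ref{thin}, the points of $\MF(P(W,T))$ can be listed. So the set
\[ H=\{n:\text{some point is of the form }F(u,E)\text{ with }u\text{ ending in }n\} \]
exists. By $\PCA$, if $H$ is not a solution, there is a least $n$ at which it fails. If $n\in H$, then Lemma \ref{correct} and Observation \ref{recobs} give a witness for $n$ over $H$. So it must be that $n\notin H$ and $n$ has a witness over $H$.

Use $\Sigma^1_1$ choice to select witnesses over $H$ for $n$ and for all $k\in H$ with $k<_Wn$. Let $E$ consist of $\bit(n,0)$, the bits describing $H$ below $n$, and the node tokens along these witnesses. Then $((n),E)$ is complete. Extend $F((n),E)$ to a point, which has the form $F(v,E')$. The last entry $n'$ of $v$ belongs to $H$, so $n'<_Wn$. But then $\bit(n',1)\in E\subseteq E'$, contrary to (C1). So $H$ is a solution, and (1) follows from Observation \ref{recobs}.
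\end{proof}

\part{Arbitrary MF spaces}

Without the Hausdorff hypothesis, distinct points need not be told apart by incompatible conditions, and the game of Theorem \ref{Hupper} no longer supplies a well order in advance. The well order has to be generated along with the points. This leads to inductive definitions.

\section{Inductive definitions}

Our formalization follows Tanaka \cite{Tan}. An \emph{operator} is a map $\Gamma(X)=\{n:\varphi(n,X)\}$, where $\varphi$ may have set parameters. All our operators are arithmetical.

\begin{defin}
A \emph{hierarchy} for $\Gamma$ is a prewellordering of a set $R\subseteq\N$ such that, for each $n\in R$, the class of $n$ is $\Gamma(R_{<n})\setminus R_{<n}$. Here $R_{<n}$ is the set of strict predecessors of $n$. The hierarchy is \emph{closed} if $\Gamma(R)\subseteq R$. Given operators $\Gamma_0,\Gamma_1$, define
\[ [\Gamma_0,\Gamma_1](X)=\begin{cases}\Gamma_0(X)&\text{if }\Gamma_0(X)\not\subseteq X,\\ \Gamma_1(X)&\text{otherwise.}\end{cases} \]
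The system $\ID$ is $\ACA$ together with the assertion that $[\Gamma_0,\Gamma_1]$ has a closed hierarchy whenever $\Gamma_0$ and $\Gamma_1$ are $\Pi^0_1$.
\end{defin}

\begin{thm}[Richter \cite{Rich}; see also \cite{RA}]\label{richter}
The supremum of the lengths of the closed hierarchies of the operators $[\Gamma_0,\Gamma_1]$, for $\Pi^0_1$ operators $\Gamma_0,\Gamma_1$ without set parameters, is the first recursively Mahlo ordinal.
\end{thm}

\begin{obs}\label{hier}
$\ID$ includes $\PCA$: let $\Gamma_0$ add a node of one of the given trees once all its immediate successors have been added, and let $\Gamma_1$ be empty.

In $\ACA$, of any two hierarchies for $\Gamma$, one is an initial segment of the other. Indeed, if their largest common initial segment $I$ were proper in both, each would continue with the class $\Gamma(I)\setminus I$. Consequently the union of a sequence of hierarchies is a hierarchy.
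\end{obs}

A filter can certify that a number belongs to a set which it enumerates, but cannot certify that a number stays out. The next class of operators is adapted to this.

\begin{defin}
A \emph{rule} is a pair $(a,B)$, where the \emph{premise} $a$ is a finite set and $B$ is a possibly empty set of finite sets, the \emph{conclusions}. A set $K$ \emph{obeys} the rule if $a\subseteq K$ implies $b\subseteq K$ for some $b\in B$. A \emph{rule operator} $\Gamma$ is given by a sequence of rules for each $n$. We call $K$ \emph{$n$-closed} if it obeys all the rules for $n$, and we put
\[ \Gamma(X)=\{n:\N\setminus X\text{ is }n\text{-closed}\}. \]
\end{defin}

\begin{obs}\label{rules}
Every $\Pi^0_1$ property of $X$ can be expressed by rules for $\N\setminus X$. Such a property forbids a list of patterns ``$a\cap X=\emptyset$ and $c\subseteq X$'', and this pattern is forbidden by the rule $(a,\{\{k\}:k\in c\})$. Properties expressed by rules are closed under conjunction. They are also closed under disjunction: combine each pair of rules $(a,B)$, $(a',B')$ into $(a\cup a',B\cup B')$.
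\end{obs}

The following proof uses an $\omega$-sequence of approximations of the kind familiar from reflection arguments for $\Pi^0_1$ inductions \cite{RA}.

\begin{lemma}\label{reduce}
Over $\ACA$, if every rule operator has a closed hierarchy, then $\ID$ holds.
\end{lemma}
\begin{proof}
Let $\Gamma_0,\Gamma_1$ be $\Pi^0_1$. There are sets $V_n$ of pairs of finite sets such that $n\notin\Gamma_0(X)$ if and only if some $(c,d)\in V_n$ has $c\subseteq X$ and $d\cap X=\emptyset$. We define an operator $\Delta$ on sets $Z$ of objects of three kinds: numbers $n$, symbols $g(n,i)$, and symbols $o(n,i,v)$ with $v\in V_n$. Write $X$ for the set of numbers in $Z$.

Say that $g(n,i)$ is \emph{due} if it is not in $Z$ and either $i=0$, or $g(n,i-1)\in Z$ and every $v=(c,d)\in V_n$ satisfies $o(n,i-1,v)\in Z$ or $d\cap X\neq\emptyset$. Say that $Z$ is \emph{settled} if nothing is due and, for each $n\notin X$, some $g(n,i)$ is not in $Z$. Let $\Delta(Z)$ consist of:
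\begin{itemize}
\item the elements of $\Gamma_0(X)$, and also those of $\Gamma_1(X)$ if $Z$ is settled;
\item each $g(n,i)$ which is due;
\item each $o(n,i,(c,d))$ such that $g(n,i)$ is due and $c\not\subseteq X$.
\end{itemize}
Being due is $\Pi^0_1$. Being settled is expressed by the following rules for the complement of $Z$. The premise $\{g(n,0)\}$ has no conclusions. For $i>0$, the premise $\{g(n,i)\}$ has the conclusions $\{g(n,i-1)\}$ and $\{o(n,i-1,(c,d))\}\cup d$ for $(c,d)\in V_n$. The premise $\{n\}$ has the conclusions $\{g(n,i)\}$ for $i\in\N$. By Observation \ref{rules}, $\Delta$ is a rule operator. Take a closed hierarchy for it.

Suppose that an initial segment $Z$ of the hierarchy is settled and $n\notin X$. Let $i$ be least with $g(n,i)\notin Z$. Since this symbol is not due, $i>0$ and there is $v=(c,d)\in V_n$ with $o(n,i-1,v)\notin Z$ and $d\cap X=\emptyset$. The first of these facts means that $c$ was already present when $g(n,i-1)$ entered. Hence $n\notin\Gamma_0(X)$. So $\Gamma_1$ is applied only when $\Gamma_0(X)\subseteq X$. It follows that the restriction of the hierarchy to numbers is a hierarchy for $[\Gamma_0,\Gamma_1]$.

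To see that this restriction is closed, it suffices to show that the final set is settled. Nothing is due there. Suppose that all the $g(n,i)$ enter. They do so at strictly increasing stages. Let $X$ be the set of numbers present at the supremum of these stages, and let $v=(c,d)\in V_n$ with $c\subseteq X$. Then $c$ was present when some $g(n,i)$ entered, so $o(n,i,v)$ never enters. When $g(n,i+1)$ entered, therefore, some element of $d$ was present. Thus $n\in\Gamma_0(X)$, and $n$ belongs to the final set.
\end{proof}

\section{The perfect set theorem without separation}

We repeatedly remove a condition when everything remaining below it lies in a filter already on record. When this is no longer possible, we record the filters generated by the remaining directed sets.

\begin{thm}\label{Gupper}
$\ID$ proves that every countably based MF space is countable or has a perfect subset.
\end{thm}
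\begin{proof}
We use sets $X$ of symbols $s(p,j)$, $i(q,q')$ and $f(p,q)$, where $p,q,q'\in P$ and $j\in\N$. Say that $p$ is \emph{removed} if $s(p,0)\in X$. Let $K$ be the set of conditions not removed, and let $F_j=\{q:f(j,q)\in X\}$. The operator $\Gamma_0$ yields
\begin{itemize}
\item $s(p,j)$, if $s(p,j+1)\in X$ or $K\cap{\downarrow}p\subseteq F_j$;
\item $i(q,q')$, if $q$ and $q'$ have no common lower bound in $K$.
\end{itemize}
The operator $\Gamma_1$ yields $f(p,q)$ if $p\in K$, $i(p,q)\notin X$, and $i(q_1,q_2)\notin X$ for all $q_1,q_2\in K\cap{\downarrow}p$. Both operators are $\Pi^0_1$. Take a closed hierarchy for $[\Gamma_0,\Gamma_1]$.

At a stage which is closed under $\Gamma_0$, the symbol $i(q,q')$ is present exactly when $q$ and $q'$ have no common lower bound in $K$. So $\Gamma_1$ acts for $p$ exactly when $p\in K$ and $K\cap{\downarrow}p$ is directed, and it then sets $F_p={\uparrow}(K\cap{\downarrow}p)$. At every later stage closed under $\Gamma_0$ we have $s(p,p)\in X$, and hence $s(p,0)\in X$. So $F_p$ never changes again. Thus each $F_j$ is empty or is a filter.

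Let $G$ be a filter containing a condition which is eventually removed. Among the symbols $s(p,j)$ with $p\in G$, take one which enters earliest. At that stage $s(p,j+1)$ is absent and $G\subseteq K$. Therefore $G\cap{\downarrow}p\subseteq F_j$, and so $G\subseteq F_j$. This is hypothesis (1) of Lemma \ref{kernel} for the final $K$ and $(F_j)$.

Let $p$ belong to the final $K$. Closure under $\Gamma_0$ shows that $K\cap{\downarrow}p$ lies in no $F_j$. If it were directed, closure under $\Gamma_1$ would give $f(p,p)\in X$, and $p$ would have been removed. So hypothesis (2) holds too, and if $K\neq\emptyset$ there is a perfect subset. If $K=\emptyset$, every point is some $F_j$, and $\Pi^1_1$ comprehension selects those $F_j$ which are points.
\end{proof}

\section{Coding an inductive definition}

Throughout this section we work in $\PCA$, and \emph{we assume that $\Gamma$ is a rule operator with no closed hierarchy}. We will construct a space which is not countable and has no perfect subset.

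We refer to the hierarchies for $\Gamma$ as \emph{stages}, and order them by the initial segment relation. For a stage $\alpha$, let $K_\alpha$ be the complement of its field, and put
\[ D_\alpha=\{l\in K_\alpha:K_\alpha\text{ is }l\text{-closed}\}. \]
These are the numbers which enter next. By assumption $D_\alpha\ne\emptyset$, so every stage has a successor. Each number belongs to $D_\alpha$ for at most one $\alpha$.

\begin{defin}
The \emph{tokens} are now the symbols $[m]$ and $[l\le m]$, for $l,m\in\N$. They are read as ``$m$ has not yet entered'' and as a comparison of stages.
\begin{itemize}
\item The \emph{true} tokens of $\alpha$ are $[l\le m]$ for $l\in D_\alpha$ and $m\in K_\alpha$.
\item The \emph{false} tokens of $\alpha$ are $[m]$ and $[l\le m]$ for $m\in D_\alpha$ and $l\in K_\alpha\setminus D_\alpha$.
\end{itemize}
Let $E_\alpha$ be the set of tokens which are not false at any stage before $\alpha$. It consists of the true tokens of earlier stages and all tokens which mention only elements of $K_\alpha$.

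For a set $E$ of tokens, put $J(E)=\{m:[m]\in E\}$. We call $E$ \emph{coherent} if for all $l,m,k$:
\begin{enumerate}[label=(R\arabic*)]
\item if $[l],[l\le m]\in E$, then $[m]\in E$;
\item if $[l\le m],[m\le k]\in E$, then $[l\le k]\in E$ or $[l]\in E$;
\item $[l]\in E$, or the set $\{j:[l\le j]\in E\}$ is $l$-closed.
\end{enumerate}
\end{defin}

\begin{obs}\label{cohobs}
Coherence is expressed by a sequence $\mathcal R$ of rules on tokens. Similarly, ``$J(E)$ is $l$-closed'' is expressed by a sequence $\mathcal R_l$.

The set $E_\alpha$ is coherent, and remains so if we delete any tokens $[k\le m]$ with $k,m\in K_\alpha$. To see this, let $l\in K_\alpha$. Then $[l]$ is present, and $[l\le m]\in E_\alpha$ implies $m\in K_\alpha$. If instead $l\in D_\beta$ with $\beta<\alpha$, then $[l]$ is absent and $\{j:[l\le j]\in E_\alpha\}=K_\beta$. This set is $l$-closed, and it contains $k$ whenever it contains $m$ and $[m\le k]\in E_\alpha$.
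\end{obs}

Say that $E$ is \emph{right} at $\beta$ if it contains every true token and no false token of $\beta$.

\begin{lemma}\label{deviate}
For every set $E$ of tokens there is a first stage $\alpha$ at which $E$ is not right, and $E\subseteq E_\alpha$. If $E$ is coherent and contains every true token of this $\alpha$, then $J(E)=K_\alpha$.
\end{lemma}
\begin{proof}
For each $l$, consider the relation $\{(k,m):[k\le m]\in E\}$ restricted to $\{m:[m\le l]\in E\}$. If $l\in D_\beta$ and $E$ is right at all stages up to and including $\beta$, this relation is the successor of $\beta$. By $\Pi^1_1$ comprehension, form the set of $l$ for which the relation is a hierarchy and $E$ is right at each of its proper initial segments. Let $\alpha$ be the union of these hierarchies. Then $E$ is right at every stage before $\alpha$, so $E\subseteq E_\alpha$. It is not right at $\alpha$, since otherwise the successor of $\alpha$ would occur in the union.

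For the second claim, $E$ must contain a false token of $\alpha$. We show that $[m]\in E$ for some $m\in D_\alpha$. If not, then $[l\le m]\in E$ for some $m\in D_\alpha$ and $l\in K_\alpha\setminus D_\alpha$, and $[l]\notin E$ by (R1). The true tokens $[m\le k]$ and (R2) give $\{j:[l\le j]\in E\}\supseteq K_\alpha$. Equality holds because $E\subseteq E_\alpha$. By (R3), $K_\alpha$ is $l$-closed, contradicting $l\notin D_\alpha$.

So $[m]\in E$ for some $m\in D_\alpha$. The true tokens $[m\le k]$ and (R1) give $K_\alpha\subseteq J(E)$, and $E\subseteq E_\alpha$ gives the reverse inclusion.
\end{proof}

In Part I the entries of an address were permanent. Here an address is a finite list of promises to omit tokens, and a move to a smaller number cancels the promises attached to larger ones.

\begin{C}
An \emph{address} is a nonempty finite partial function $h$ from $\N$ to $\N$. Its \emph{label} is $\ell(h)=\max\dom h$. A condition of $P_\Gamma$ is a triple $(h,e,t)$, where $h$ is an address, $t\in\N$, and $e$ is a finite set of tokens such that
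\[ [k]\in e,\qquad[h(k)]\in e,\qquad[k\le h(k)]\notin e\qquad\text{for all }k\in\dom h. \]
There is a \emph{step} from $(h,e,t)$ to $(h',e',t')$ if:
\begin{enumerate}[label=(S\arabic*)]
\item $e\subseteq e'$ and $t<t'$;
\item each of the first $t$ rules of $\mathcal R$ and of $\mathcal R_{\ell(h')}$ whose premise is contained in $e$ has a conclusion contained in $e'$;
\item $h'$ extends the restriction of $h$ to $\{0,\dots,\ell(h')\}$;
\item if $\ell(h')>\ell(h)$, then $\dom h'$ contains every $k\le\ell(h')$ with $[k]\in e$.
\end{enumerate}
Put $c'\preceq c$ if a finite sequence of steps leads from $c$ to $c'$. This is a partial order by (S1). For a filter $F$, let $E(F)$ be the set of tokens occurring in $F$.

Let $\alpha$ be a stage and let $h$ be an address with domain and range in $K_\alpha$ and with $\ell(h)\in D_\alpha$. We call such an $h$ an \emph{address of} $\alpha$; note that $h$ determines $\alpha$. Define
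\[ E^h=E_\alpha\setminus\{[k\le h(k)]:k\in\dom h\},\qquad y_h={\uparrow}\{(h,e,t)\in P_\Gamma:e\subseteq E^h\}. \]
\end{C}

\begin{obs}\label{absorb}
The set $E^h$ obeys $\mathcal R$ and $\mathcal R_{\ell(h)}$. Suppose that $(g,e,t)$ is a condition with $e\subseteq E^h$, and that (S3) and (S4) hold for passing from it to the address $h$. Then there is a step from it to $(h,e',t')$ for all sufficiently large finite $e'\subseteq E^h$ and all $t'>t$. In particular $(g,e,t)\in y_h$.

Taking $g=h$, we see that $y_h$ is a filter with $E(y_h)=E^h$ and with unbounded $t$. The stage $\alpha$ is uniformly arithmetical in $y_h$: it is the relation given by the tokens $[k\le m]\in E^h$ on the complement of $J(E^h)=K_\alpha$.
\end{obs}

\begin{lemma}\label{capture}
Every nonprincipal filter on $P_\Gamma$ is contained in $y_h$ for some address $h$ of some stage.
\end{lemma}
\begin{proof}
Such a filter $F$ is generated by an infinite sequence of steps through conditions $c_s=(h_s,e_s,t_s)$. Put $E=E(F)$, $J=J(E)$ and $\lambda=\liminf_s\ell(h_s)\le\infty$. By (S2), $E$ is coherent. Let $\alpha$ be the stage given by Lemma \ref{deviate}, so that $E\subseteq E_\alpha$ and $J\subseteq K_\alpha$.

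By (S3), for each finite $l\le\lambda$ the restriction of $h_s$ to $\{0,\dots,l\}$ is eventually constant. Let $g$ be the union of these limits. Then
\begin{equation}\label{promise}
k,\,g(k)\in J\quad\text{and}\quad[k\le g(k)]\notin E\qquad\text{for all }k\in\dom g.
\end{equation}
If $\lambda$ is finite, then $\lambda\in\dom g$, and $J$ is $\lambda$-closed by (S2). If $\lambda=\infty$, then $J\subseteq\dom g$. Indeed, for $k\in J$ there is an $s$ such that $[k]\in e_s$, $\ell(h_{s+1})>\ell(h_s)$, and all labels from $s$ on are at least $k$; now apply (S4) and (S3).

We choose a true token $[l\le m]$ of $\alpha$ which is not in $E$. If $J\neq K_\alpha$, one exists by Lemma \ref{deviate}. If $J=K_\alpha$ and $\lambda$ is finite, then $\lambda\in D_\alpha$, and we take $l=\lambda$ and $m=g(\lambda)$. If $J=K_\alpha$ and $\lambda=\infty$, we take any $l\in D_\alpha$ and $m=g(l)$. In particular, $l>\lambda$ occurs only if $J\ne K_\alpha$.

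\medskip\noindent\textbf{Case 1: $l\le\lambda$.} Let $h$ be the restriction of $g$ to $\{0,\dots,l\}$, with $h(l)=m$ added if $l\notin\dom g$. This is an address of $\alpha$, and $E\subseteq E^h$ by \eqref{promise}. For all large $s$, passing from $c_s$ to $h$ satisfies (S3), and (S4) is vacuous because $\ell(h_s)\ge l$.

\medskip\noindent\textbf{Case 2: $l>\lambda$.} Choose $m'\in K_\alpha\setminus J$. By (R1), $[k\le m']\notin E$ for every $k\in J$. Extend $g$ to $h$ by putting $h(k)=m'$ for each $k\le l$ in $J\setminus\dom g$, and $h(l)=m$ if $l\notin J$. Again $h$ is an address of $\alpha$ and $E\subseteq E^h$. For infinitely many $s$ we have $h_s=g$, and for these $s$ passing from $c_s$ to $h$ satisfies (S3) and (S4).

\medskip In either case $c_s\in y_h$ for infinitely many $s$, by Observation \ref{absorb}. Hence $F\subseteq y_h$.
\end{proof}

\begin{prop}\label{neither}
$\MF(P_\Gamma)$ is not countable and has no perfect subset.
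\end{prop}
\begin{proof}
By Lemma \ref{capture}, every nonprincipal point has the form $y_h$. Suppose that the points can be listed. By Observation \ref{absorb}, the stages of the nonprincipal points form a sequence. Let $\beta$ be the successor of its union. Choose $l\in D_\beta$, and let $g$ be the address with domain $\{l\}$ and $g(l)=l$.

Extend $y_g$ to a point. This point is nonprincipal, since $t$ is unbounded on it. So it is $y_h$ for an address $h$ of some stage $\alpha<\beta$. The token $[\ell(h)\le h(\ell(h))]$ is a true token of $\alpha$, and hence belongs to $E^g$. It does not belong to $E^h$. This contradicts $y_g\subseteq y_h$.

For the second claim, we assign types to points. The \emph{type} of a principal point is its least element. A nonprincipal point $x$ has \emph{type} $h$ if $J(E(x))$ is $\ell(h)$-closed and the conditions with address $h$ are coinitial in $x$. Having a given type is arithmetical. Every point has a type, since $y_h$ has type $h$.

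No two points share a type. This is clear for principal points. Let $x$ be a nonprincipal point of type $h$, and let $\alpha$ be its stage. Then $J(E(x))=K_\alpha$, so $h$ is an address of $\alpha$. Each condition $(h,e,t)\in x$ has $e\subseteq E^h$. So $x\subseteq y_h$, and $x=y_h$ by maximality.

Code types by numbers, and suppose that $z\mapsto x_z$ is a perfect subset. By $\Sigma^1_1$ comprehension define $z^*\in2^\N$ by
\[ z^*(n)=1\iff\exists z\,(x_z\text{ has type }n\text{ and }z(n)=0). \]
If $n$ is a type of $x_{z^*}$, then $z^*$ is the only $z$ for which $x_z$ has type $n$. So $z^*(n)=1$ if and only if $z^*(n)=0$, which is absurd.
\end{proof}

\begin{thm}\label{Gmain}
Over $\ACA$ the following are equivalent:
\begin{enumerate}
\item $\ID$.
\item Every countably based MF space is countable or has a perfect subset.
\item Every rule operator has a closed hierarchy.
\end{enumerate}
\end{thm}
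\begin{proof}
$(1\to2)$ is Theorem \ref{Gupper}. For $(2\to3)$, Theorem \ref{Hmain} gives $\PCA$, and then a rule operator with no closed hierarchy would contradict (2) by Proposition \ref{neither}. $(3\to1)$ is Lemma \ref{reduce}.
\end{proof}

\begin{cor}
The space of maximal filters on any countable poset is countable or contains a homeomorphic copy of Cantor space. This is not provable from $\Delta^1_2$ comprehension and full bar induction, although its restriction to Hausdorff spaces is provable in $\PTR$.
\end{cor}
\begin{proof}
Closed hierarchies exist in set theory, so the first statement follows from Theorem \ref{Gupper} and Lemma \ref{kernel}. Let $\iota$ be the first recursively inaccessible ordinal. The subsets of $\N$ in $L_\iota$ form a $\beta$-model of $\Delta^1_2$ comprehension, and hence also of bar induction \cite[Chapter VII]{Simp}. A closed hierarchy in this model is a true closed hierarchy, of length less than $\iota$. By Theorem \ref{richter}, the model does not satisfy $\ID$. Now apply Theorem \ref{Gmain}.
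\end{proof}

\begin{obs}\label{weak}
One may instead call a space countable when all its points occur in some sequence of sets, whose other terms need not be points. Over $\PCA$ the two readings agree. So Theorems \ref{Hmain} and \ref{Gmain} hold for the weaker reading with $\PCA$ as the base theory.

For that reading the base theory cannot be lowered to $\ATR$. Take a $\beta$-model $M$ in which every set $X$ has $\omega_1^X=\omega_1^{\mathrm{CK}}$ \cite[Section VII.2]{Simp}. It satisfies $\ATR$ but not $\PCA$. Let $P\in M$. If every point in $M$ is hyperarithmetic in $P$, then all of them lie in a countable coded $\omega$-model of $\Sigma^1_1$ choice which contains $P$ and belongs to $M$ \cite[Section VIII.4]{Simp}.

Otherwise, let $x\in M$ be a point which is not hyperarithmetic in $P$. The set of points is $\Pi^1_1(P)$ and $\omega_1^{x\oplus P}=\omega_1^P$, so $x$ lies in a $\Delta^1_1(P)$ set of points. By the effective perfect set theorem \cite{Sacks}, a tree projecting onto this set has a perfect subtree whose branches have distinct projections. The existence of such a subtree is $\Sigma^1_1(P)$, so $M$ contains one. Thus $M$ satisfies the weaker dichotomy for all countably based MF spaces.
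\end{obs}

\section{Summary}

\begin{thm}
Over $\ACA$, the statement that every space in a given class is countable or has a perfect subset is equivalent to:
\begin{enumerate}
\item $\ATR$, for countably based Hausdorff spaces of unbounded filters (Mummert \cite{thesis});
\item $\PTR$, for countably based Hausdorff MF spaces (Theorem \ref{Hmain});
\item $\ID$, for all countably based MF spaces (Theorem \ref{Gmain}).
\end{enumerate}
\end{thm}

\begin{q}
Is there a natural class of MF spaces, between the Hausdorff spaces and all spaces, for which the dichotomy corresponds to the first recursively inaccessible ordinal?
\end{q}

\begin{q}
What is the exact strength of the two dichotomies over $\ACA$ under the weaker reading of countability in Observation \ref{weak}?
\end{q}

\end{document}
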